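# Random Paths to Stability Select Balanced Matchings in Random Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study marriage markets with $n$ agents per side and uniformly random preferences, in which randomly chosen blocking pairs match until the matching is stable. Across the stable matchings of such a market, the average rank obtained by one side ranges from $\log n$ to $n/\log n$. We determine where in this range the process ends. With high probability, every agent gets a partner of rank at most $n^{1/2+o(1)}$, and both sides have average rank $n^{1/2+o(1)}$. The proof compares time scales: the process stops after $n^{(1/2+o(1))n}$ steps, which is too soon to find an unbalanced stable matching.

## 1. Introduction

### 1.1. The problem

Every marriage market has a stable matching (Gale and Shapley, 1962), and no clearinghouse is needed to find one. If blocking pairs are repeatedly chosen at random and matched, stability is reached with probability one (Roth and Vande Vate, 1990). However, a market may have many stable matchings, and the two sides have opposite interests over them. Deferred acceptance picks the best one for the proposing side. Which one does a decentralized market pick?

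A natural way to make the question precise is to draw the preferences at random. The stakes are then large. The proposing side gets average rank about $\log n$ and the other side about $n/\log n$, while some other stable matchings give both sides about $\sqrt n$ (Pittel, 1989, 1992). The outcome of the decentralized process has been studied through small examples and simulations (Boudreau, 2011; Biró and Norman, 2013; Rudov, 2024). We know of no earlier theorem that locates it in large random markets.

### 1.2. Our contribution

We prove that the decentralized market selects the compromise (Theorem 4.1). In almost every market, with overwhelming probability, every agent ends with rank at most $n^{1/2+o(1)}$. No stable matching achieves a smaller exponent.

The conclusion is robust in two ways. The choice of blocking pairs may be biased by any constant factor, even adaptively and in favor of one side. Moreover, the process may start from the best stable matching of one side, provided that a small fixed fraction of its couples has been dissolved.

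Our method has two points of resemblance to the analysis of best-response dynamics in random games by Mimun, Quattropani, and Scarsini (2024). They reveal payoffs only when needed, so that each step compares the current payoff with fresh uniform variables. They then obtain convergence by cutting time into blocks and waiting for a run of steps that are good for both players.

We use runs of mutually favorable steps to show that balanced matchings are found within $n^{(1/2+o(1))n}$ steps. Our revelation argument differs from theirs, because our process lasts long enough to inspect every preference many times. We reveal only the payoffs of the current couples and compute the drift of a potential with all other payoffs fresh. We then show that this computation is valid for all matchings at once. A comparison of two such potentials shows that unbalanced matchings require an exponent strictly larger than $1/2$.

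### 1.3. Related literature

Knuth (1976) showed that sequences of blocking pairs can cycle, and applied the principle of deferred decisions to random markets. Roth and Vande Vate (1990) proved that a path to stability always exists. Diamantoudi, Miyagawa, and Xue (2004) treated roommate markets by increasing the overlap with a fixed stable matching, and Biró and Norman (2013) bounded the length of such paths. Lemma 2.2 is a version of their argument.

Ackermann et al. (2011) constructed markets in which the random process takes exponential time. Rudov (2024) extended this to a large class of markets with a unique stable matching, introduced the class of dynamics used here, and simulated random markets. Both papers rely on a comparison with a biased random walk, as does our Lemma 4.4. Bounding hitting times through exponential drift is classical (Hajek, 1982).

Concerning selection, Boudreau (2011) examined the efficiency and fairness of the outcome, and Biró and Norman (2013) showed how to compute absorption probabilities in a given market. In the experiments of Echenique, Robinson-Cortés, and Yariv (2023), a compromise between the two sides is the most frequent stable outcome.

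### 1.4. Organization of the paper

Section 2 describes the model. Section 3 studies the time needed to reach stability, and Section 4 the matching that is reached. The proofs are collected in Section 5, and Section 6 lists open problems. The appendices contain the main symbols and some standard estimates.

### 1.5. Notation

Logarithms are natural and $x\wedge y=\min\{x,y\}$. The expression *with high probability* (w.h.p.) refers to the draw of the market as $n\to\infty$. The symbols $\mathsf P$ and $\mathsf E$ refer to the dynamics in a given market. Inequalities are claimed for $n$ large in terms of the fixed parameters.

## 2. Preliminaries

The market has two sides, A and B, with $n$ agents each. A pair $(a,b)$ has a *cost* $x_{ab}$ for $a$ and a cost $y_{ab}$ for $b$. All costs are independent and uniform on $(0,1)$. Agents prefer lower costs, and being single costs $1$. We set $z_{ab}=x_{ab}y_{ab}$. The *rank* of a matched agent is the position of its partner in its preference list.

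A *matching* $M$ is a set of disjoint pairs, called *couples*. It leaves $u(M)=n-|M|$ singles on each side. A pair *blocks* $M$ if both members strictly prefer each other to their current situation. The corresponding *move* matches them and leaves their former partners single. A matching is *stable* if no pair blocks it, and *internally stable* if no pair of matched agents blocks it.

Fix $\kappa\ge1$. A *$\kappa$-random dynamics* $(M_t)_{t\ge0}$ makes one random move at each step. Given the past, no available move is more than $\kappa$ times as likely as another, so each has probability at least $1/(\kappa n^2)$. The process stops at
$$\tau=\min\{t: M_t\text{ is stable}\}.$$
All our bounds hold simultaneously for all $\kappa$-random dynamics. In particular, they apply again after any stopping time.

For each $n$, fix a matching $M^\circ$ that does not depend on the costs. An initial matching is *$\varepsilon$-admissible* if it equals $M^\circ$ or has at least $\varepsilon n$ singles per side. In the second case it may depend on the costs.

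We use the following known results.

**Theorem 2.1** (Pittel, 1989, 1992).

(a) *The expected number of stable matchings is $(1+o(1))e^{-1}n\log n$.*

(b) *W.h.p. there is a stable matching in which the ranks of all $2n$ agents sum to $(2+o(1))n^{3/2}$.*

(c) *W.h.p. the product of the average ranks of the two sides is $(1+o(1))n$, uniformly over stable matchings.*

The next lemma is deterministic.

**Lemma 2.2.** *If $\mu$ is stable, then from any matching $M$ some stable matching can be reached in at most $3|\mu\setminus M|$ moves.*

From now on $\eta\in(0,1/100)$ is a constant, $\theta=1-\eta$, and $z_*=n^{-1+\eta}$.

**Lemma 2.3.** *W.h.p. the following hold.*

(a) *All pairs have $z_{ab}\ge n^{-3}$, at most $n^{1-\eta}$ pairs have $z_{ab}<n^{-1-2\eta}$, and*
$$\sum_{(a,b):\,z_{ab}<z_*}z_{ab}^{-\theta}\le n^2z_*^{\eta}\log^2n .$$

(b) *For every agent and every $p\in[n^{-1/2},1]$, the number of potential partners of cost at most $p$ lies in $[np/4,4np]$.*

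(c) *In every stable matching, at most $n^{1-\eta}\log n$ couples have $z_{ab}>n^{-1+2\eta}$.*

(d) *From every unstable matching with $u\le n/2$, some sequence of one or two moves increases $u$ by one.*

## 3. Time needed to reach stability

**Theorem 3.1.** *For all $\kappa\ge1$ and $\varepsilon>0$ there is $c>0$ such that w.h.p. the following hold. From every initial matching, $\mathsf E\tau\le n^{(1/2+\varepsilon)n}$. From every $\varepsilon$-admissible initial matching,*
$$\mathsf P\big(\tau\le n^{(1/2-\varepsilon)n}\big)\le n^{-cn}.$$

The tools behind this theorem will be used again in Section 4.

### 3.1. A family of potentials

Pair the singles of $M$ in the order of their indices, and call these pairs *empty slots*. A *slot* is a couple or an empty slot, so there are $n$ slots. A slot $e$ has costs $x_e,y_e$, both equal to $1$ if it is empty. Let $z_e=x_ey_e$ and $\ell_e=\sqrt{z_e}$. The slot is *tight* if $\ell_e\le n^{-\eta}$, and *loose* otherwise. Let $N_j(M)$ be the number of slots with $\ell_e>2^{-j}$.

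For $s>0$, let $q_e(s)=z_e^\theta/(z_e^\theta+s)$ for couples and $q_e(s)=1$ for empty slots. Define
$$W_s(M)=\sum_{e\in M}\log(1+sz_e^{-\theta})=-\sum_e\log q_e(s),\qquad \Lambda_s(M)=\sum_{e\text{ tight}}\ell_e\,(1-q_e(s)).$$
The function $W_s$ measures how hard the couples are to break. We subtract from it a small term that accounts for singles and poorly matched agents, who will soon break other couples. Set
$$\gamma=\frac1{12\kappa},\qquad D=\frac{72}{\gamma^2\eta^4},\qquad J=\left\lceil\frac{192De^{2D}}{\gamma}\right\rceil,\qquad g(N,v)=v\log\Big(1+\frac Nv\Big),$$
and
$$\Gamma_s(M)=\frac DJ\sum_{j=1}^J g\Big(N_j(M),\,2+\frac{2^j\Lambda_s(M)}J\Big).$$

For a deterministic $\lambda\in[n^{-3/4},1]$, let $\mathcal S_\lambda=\{\lambda,\lambda/2,\lambda/4,\dots\}\cap[n^{-1+3\eta},1]$. Our potential and its critical level are
$$\Phi_\lambda(M)=\min_{s\in\mathcal S_\lambda}\Big\{W_s(M)-\Gamma_s(M)+\theta n\log\frac\lambda s\Big\},\qquad H_\lambda=n\log(\lambda n^{1-5\eta}).\tag{3.1}$$
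The *bulk* is the set
$$\mathcal L_\lambda=\Big\{M:\ \sum_{e\in M}\frac{x_e+y_e}{z_e^\theta+\lambda}<n^{1+3\eta}\Big\},\tag{3.2}$$
which grows with $\lambda$.

**Lemma 3.2.** *For every set $S\subseteq M$ of at most $\theta n$ couples,*
$$\sum_{e\in S}\log(1+\lambda z_e^{-\theta})-n\le\Phi_\lambda(M)\le W_\lambda(M).\tag{3.3}$$
*W.h.p. every stable matching has $\Phi_\lambda\ge H_\lambda$.*

The central estimate says that the potential pushes the process toward the bulk.

**Proposition 3.3.** *W.h.p., for every $M\notin\mathcal L_\lambda$ with $\Phi_\lambda(M)<H_\lambda$, the next matching $M'$ satisfies*
$$\mathsf E\, e^{\Phi_\lambda(M')-\Phi_\lambda(M)}\le1-1/n.$$

### 3.2. Excursions from the bulk

Define $\tau_\lambda=\tau\wedge\min\{t\ge1:M_t\in\mathcal L_\lambda\}$.

**Corollary 3.4.** *W.h.p., for every $M_0$ and every $h\le H_\lambda$,*
$$\mathsf P\big(\Phi_\lambda(M_t)\ge h\text{ for some }t\le\tau_\lambda\big)\le e^{W_\lambda(M_0)+n-h}.$$

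Call a couple *$\lambda$-deep* if $x_e+y_e<\lambda n^{4\eta}$. Let $\lambda_0=n^{-1/2-5\eta}$. We abbreviate the subscript $\lambda_0$ to $0$, so that $H_0=(1/2-10\eta)n\log n$.

**Lemma 3.5.** *W.h.p. the following hold.*

(a) *If $M\in\mathcal L_\lambda$, the couples that are not $\lambda$-deep contribute at most $n/2$ to $W_\lambda(M)$.*

(b) *If $M\in\mathcal L_0$, then $W_0(M)\le n$, the matching $M$ is unstable, and at most $4n^{1-\eta}$ agents have cost at most $n^{-2/5}$.*

(c) *Every matching has $W_0(M)\le\frac12|M|\log n+n$.*

**Lemma 3.6.** *W.h.p. the following hold.*

(a) *If $M_0$ is $24\eta$-admissible, the process visits $\mathcal L_0$ at some time in $[1,n^3]$ with probability at least $1-n^{-\eta n}$.*

(b) *From every initial matching, $\mathsf E\tau_0\le n^{100\eta n}$.*

Each visit to the bulk offers a new chance of assembling a balanced stable matching in a single run.

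**Proposition 3.7.** *W.h.p., from every initial matching, $\mathsf E\tau\le n^{(1/2+108\eta)n}$.*

## 4. Selection among stable matchings

### 4.1. The selected matching

The following is our main result.

**Theorem 4.1.** *For all $\kappa\ge1$ and $\varepsilon>0$ there is $c>0$ such that w.h.p., for every $\kappa$-random dynamics and every $\varepsilon$-admissible initial matching,*
$$\mathsf P\big(\text{some agent has rank larger than }n^{1/2+\varepsilon}\text{ in }M_\tau\big)\le n^{-cn}.$$

Applying the theorem with $\varepsilon/2$ and using Theorem 2.1(c) gives the next statement.

**Corollary 4.2.** *In the same setting, for some $c>0$, with probability at least $1-n^{-cn}$ the average rank of each side in $M_\tau$ lies between $n^{1/2-\varepsilon}$ and $n^{1/2+\varepsilon}$.*

These bounds cannot be explained by counting. By Theorem 2.1(a), w.h.p. there are at most $n^2$ stable matchings, so a uniform choice would give each extreme one probability at least $n^{-2}$.

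### 4.2. Lopsided matchings

Fix $\beta\in(0,1/10)$ and take
$$\delta=\beta/1000,\qquad\eta=\delta^2/1000.\tag{4.1}$$
A pair is *lopsided* if $x_{ab}\ge n^{-1/2+\beta}$ and $z_{ab}\le n^{-1+\beta/10}$. Let $\mathcal T$ be the set of stable matchings with at least $n/5$ lopsided couples. It is enough to show that the process avoids $\mathcal T$.

**Lemma 4.3.** *W.h.p., in every stable matching outside $\mathcal T$, every agent of side A has rank at most $n^{1/2+4\beta}$.*

The process might first come close to a balanced matching and then move on to $\mathcal T$. The next lemma bounds the probability of the second leg.

**Lemma 4.4.** *W.h.p., for every $M_0$ with fewer than $n/10$ lopsided couples and every stopping time $\tau'\le\tau$,*
$$\mathsf P(M_{\tau'}\in\mathcal T)\le(1+\mathsf E\tau')\,n^{1-\beta n/100}.$$

All other routes are controlled by a second potential. The resulting exponent exceeds the one in Proposition 3.7.

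**Proposition 4.5.** *W.h.p., for every $M_0\in\mathcal L_0$, we have $\mathsf P(M_{\tau_0}\in\mathcal T)\le n^{-(1/2+800\eta)n}$.*

## 5. Proofs

There are at most $(n+1)^n$ matchings. By Theorem 2.1(a), for $1\le k<n$ the expected number of internally stable matchings with $u\le k$ is at most
$$\sum_{u\le k}\binom nu^2n^2\le n^{5k}.\tag{5.1}$$
Internal stability depends only on pairs of matched agents. Given the costs of those pairs, the costs of pairs with a single member are still independent and uniform.

### Proofs of Section 2

**Proof of Lemma 2.2.** We first show that, if $M$ has singles, then some couple of $\mu$ blocks it. Start from a single $a_1$, and write $b_i$ for the $\mu$-partner of $a_i$. Suppose that $a_i$ prefers $b_i$ to its situation in $M$, as $a_1$ does. If $(a_i,b_i)$ does not block, then $b_i$ has an $M$-partner $a_{i+1}$ that it prefers to $a_i$. Since $\mu$ is stable, $a_{i+1}$ prefers $b_{i+1}$ to $b_i$. The map $a_i\mapsto a_{i+1}$ is injective and never returns $a_1$, so the sequence ends at a blocking couple of $\mu$. The corresponding move lowers $d=|\mu\setminus M|$ by one.

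If $M$ is unstable and has no singles, make any move. It dissolves at most one couple of $\mu$, because $\mu$ is stable. If it dissolves none, one further move lowers $d$ below its initial value. If it dissolves one, the two new singles are not $\mu$-partners. Singles therefore remain after one move as in the first paragraph, and a second such move is available. In all cases $d$ decreases within three moves. ∎

**Proof of Lemma 2.3.** Part (a) follows from (B.2) and Markov's inequality. Part (b) follows from (B.1) applied at the values $p=2^{-i}\ge n^{-1/2}/2$.

(c) Reveal the costs of the couples of a perfect matching, and let $X=\sum x_e$ and $Y=\sum y_e$. The matching is stable with conditional probability $\prod_{e\ne f}(1-x_ey_f)\le e^{n-XY}$. By a union bound, w.h.p. all stable matchings have $XY\le n\log^2n$. Then $\sum\sqrt{z_e}\le\sqrt{XY}\le\sqrt n\log n$, which gives (c).

(d) A move by two matched agents increases $u$. If a single blocks with two matched agents, moving first to the worse and then to the better one also increases $u$. It remains to exclude internally stable matchings with $1\le u\le n/2$ in which every single blocks with at most one matched agent.

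By (a), such a matching has $\sum_{e\in M}(x_e+y_e)\ge2\sum_{e\in M}\sqrt{z_e}\ge2n^{1/3}$. By symmetry, consider those with $\sum_{e\in M}y_e\ge n^{1/3}$. For each single of side A, the number of matched agents it blocks with has conditional mean at least $n^{1/3}$, and these numbers are independent. By (5.1) and (B.1), the expected number of such matchings is at most $\sum_{u\ge1}n^{5u}e^{-un^{1/3}/8}=o(1)$. ∎

### Proofs of Section 3.1

**Proof of Lemma 3.2.** Since $g(N,v)\le\sqrt{Nv}$ and $\Lambda_s\le n^{1-\eta}$,
$$0\le\Gamma_s\le n^{1-\eta/3}.\tag{5.2}$$
The upper bound in (3.3) follows by taking $s=\lambda$. The lower bound follows from (5.2) and $1+\lambda z^{-\theta}\le(\lambda/s)(1+sz^{-\theta})$.

By Lemma 2.3(c), a stable matching has $\lfloor\theta n\rfloor$ couples with $z_e^{-\theta}\ge n^{1-3\eta}$. Hence its potential is at least $\lfloor\theta n\rfloor\log(\lambda n^{1-3\eta})-n\ge H_\lambda$. ∎

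**Proof of Proposition 3.3.** Let $s$ attain the minimum in (3.1), and write $q_e=q_e(s)$. At the smallest element of $\mathcal S_\lambda$, the expression in braces is at least $\theta n\log(\lambda n^{1-3\eta}/2)-n>H_\lambda$. Therefore $s/2\in\mathcal S_\lambda$. Comparing $s$ with $s/2$ gives
$$0\le\sum_e\log\frac{1+q_e}2+\theta n\log2+\Gamma_s\le\sum_eq_e-\eta n\log2+n^{1-\eta/3}.$$
Together with $M\notin\mathcal L_\lambda$ and $s\le\lambda$, this yields
$$\sum_eq_e\ge\frac{\eta n}2,\qquad\sum_e(x_e+y_e)(1-q_e)\ge sn^{1+3\eta}.\tag{5.3}$$

Let $F=W_s-\Gamma_s$. Then $\Phi_\lambda(M')-\Phi_\lambda(M)\le F(M')-F(M)$. It thus suffices to prove the inequality for $F$, simultaneously for all $(M,s)$ that satisfy (5.3).

Fix $M$ and $s\in\mathcal S_\lambda$, reveal only the costs of the couples of $M$, and assume (5.3). In Steps 2–4, means are taken over the unrevealed costs.

*Step 1: the effect of one move.* Write $\Lambda=\Lambda_s(M)$ and
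$$v_j=2+\frac{2^j\Lambda}J,\qquad\alpha_j=\frac DJ\,\frac{v_j}{v_j+N_j},\qquad\omega=\frac12\sum_{j=1}^J\alpha_j,\qquad r_e=\frac{q_e(3-q_e)}2.$$
Note that $q_ee^{(1-q_e)/4}\le r_e\le1\wedge2q_e$ and $1-r_e\ge(1-q_e)/2$.

Let $(a,b)$ block $M$, with $a$ in slot $e$ and $b$ in slot $f$, and put $\psi=sz_{ab}^{-\theta}$. In any sum over slots, the move subtracts the terms of $e$ and $f$, and adds those of the new couple and of one empty slot. This also holds when $e=f$ is empty. Hence $e^{W_s}$ is multiplied by $q_eq_f(1+\psi)$.

To bound the change in $\Gamma_s$, first update the counts $N_j$, using $\partial_Ng=v/(v+N)$ and $v_j\ge2$. If $e$ and $f$ are both tight, every $N_j$ increases, so $\Gamma_s$ increases by at least $\omega$. Otherwise, $N_j$ can decrease only by one, and only when $\ell_e,\ell_f>2^{-j}\ge\sqrt{z_{ab}}$. In that case $\Gamma_s$ decreases by at most
$$\sigma=2\sum_{j=1}^J\alpha_j\mathbf 1\{\ell_e,\ell_f>2^{-j}\ge\sqrt{z_{ab}}\}\le2D.$$

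Next update $\Lambda$, which decreases by at most $n^{-\eta}(2-q_e-q_f)$. Since $0\le\partial_vg\le\log(1+n)$, this lowers $\Gamma_s$ by at most $(2-q_e-q_f)/4$.

So $e^F$ is multiplied by at most $r_er_f(1+\psi)e^{-\omega}$ if both slots are tight, and by at most $r_er_f(1+\psi)e^\sigma$ otherwise. It follows that $e^{F(M')-F(M)}-1\le U_{ab}-V_{ab}$, where
$$(U_{ab},V_{ab})=\begin{cases}\big(e^{-\omega}r_er_f\psi,\ 1-e^{-\omega}r_er_f\big)&\text{if $e$ and $f$ are tight},\\ \big(e^{2D}(\sigma+\psi),\ 1-r_er_f\big)&\text{otherwise}.\end{cases}$$
Set $U_{ab}=V_{ab}=0$ for pairs that do not block. The vectors $(U_{ab},V_{ab})$ are independent, with $U_{ab}\ge0$ and $V_{ab}\in[0,1]$.

*Step 2: the mean loss.* With sums over slots, let $X=\sum x_e$, $Y=\sum y_e$, $T=\sqrt{XY}$, and
$$L=Y\sum_ex_e(1-q_e)+X\sum_ey_e(1-q_e),\qquad Z^2=\Big(\sum_{e\text{ tight}}r_ex_e\Big)\Big(\sum_{e\text{ tight}}r_ey_e\Big).$$
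The Cauchy–Schwarz and AM–GM inequalities give $\Lambda\le\sum\ell_e\le T\le n$ and $L\ge2\Lambda T$. Let $w$ be the number of loose slots. Then $X\wedge Y\ge wn^{-2\eta}$, so (5.3) gives
$$L\ge sn^{1+\eta}w.\tag{5.4}$$

Put $\xi=s^{1/\theta}$, so that $n^{-1+2\eta}\le\xi\le s$. Every couple has $z_e\ge\xi q_e^{1/\theta}$, and hence $\ell_e^2(1-q_e)=sq_ez_e^\eta\ge\xi q_e^2$. By Cauchy–Schwarz,
$$\Lambda T\ge\xi\Big(\sum_{e\text{ tight}}q_e\Big)^2.$$
By (5.3), either $w$ or the last sum is at least $\eta n/4$. In both cases $L\ge\eta^2\xi n^2/8\ge8n$.

A pair outside $M$ blocks with probability $x_ey_f$, and $1-r_er_f\ge(2-q_e-q_f)/4$. After discarding at most $n$ terms for the couples of $M$, the mean $\nu$ of $\sum V_{ab}$ satisfies
$$\nu\ge\frac L4-n+(1-e^{-\omega})Z^2\ge\frac L8+(1-e^{-\omega})Z^2\ge\frac{\eta^2\xi n^2}{64}.\tag{5.5}$$

*Step 3: the mean gain.* We split the mean of $\sum U_{ab}$ into three parts.

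First, at most $2wn$ pairs involve a loose slot, and $\psi$ has mean $s\eta^{-2}$. By (5.4), their $\psi$-terms contribute at most $2e^{2D}\eta^{-2}swn\le\gamma L/24$.

Second, the probability that $(a,b)$ blocks and $\sqrt{z_{ab}}\le2^{-j}$ is at most
$$\int_0^{x_e}\!\!\int_0^{y_f}\frac{2^{-j}}{\sqrt{xy}}\,dy\,dx=4\cdot2^{-j}\sqrt{x_ey_f}.$$
The sum of $\sqrt{x_ey_f}$ over the slots $e,f$ counted by $N_j$ is at most $N_jT$. Since $\alpha_jN_j\le Dv_j/J$, the $\sigma$-terms contribute at most
$$8e^{2D}T\sum_j2^{-j}\alpha_jN_j\le\frac{8De^{2D}}J(2+\Lambda)T\le\frac{8De^{2D}}JL\le\frac{\gamma L}{24}.$$

Third, consider pairs of tight slots. If there are any, then $\Lambda>0$. With sums over tight slots, Hölder's inequality gives
$$\sum r_ex_e^\eta\le\Big(\sum r_ex_e\Big)^\eta\Big(\sum r_e\ell_e\Big)^{1/2-\eta}\Big(\sum r_e\ell_e^{2\eta-1}\Big)^{1/2},$$
and likewise for $y$. We have $\sum r_e\ell_e\le Z$. We also have $s\sum r_e\ell_e^{2\eta-1}\le2\Lambda$, because $sq_e\ell_e^{2\eta-1}=\ell_e(1-q_e)$. By (B.3), the contribution of these pairs is at most
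$$\frac{se^{-\omega}}{\eta^2}\Big(\sum r_ex_e^\eta\Big)\Big(\sum r_ey_e^\eta\Big)\le\frac{2e^{-\omega}Z\Lambda}{\eta^2}\le\gamma(1-e^{-\omega})Z^2+\frac{\Lambda^2}{\gamma\eta^4\omega}.$$
The last step uses AM–GM and $e^{-2\omega}/(1-e^{-\omega})\le1/\omega$.

Now $\sum_j2^{-j}N_j\le2\sum_e\ell_e\le2T$, with $e$ ranging over all slots. Jensen's inequality gives
$$2\omega\ge\frac D{1+J^{-1}\sum_jN_j/v_j}\ge\frac D{1+2T/\Lambda}\ge\frac{D\Lambda}{3T}.$$
Thus $\Lambda^2/(\gamma\eta^4\omega)\le3L/(\gamma\eta^4D)=\gamma L/24$. Adding the three parts and using (5.5), the mean of $\sum U_{ab}$ is at most $\gamma\nu$.

*Step 4: all matchings at once.* We have $U_{ab}\le C(1+\psi)$, where $C=2De^{2D}$ and $\psi=(\xi/z_{ab})^\theta$. The terms with $z_{ab}\ge z_*$ are therefore at most $2C\xi/z_*$. By (B.1) and (5.5),
$$\sum V_{ab}\ge\frac\nu2\qquad\text{and}\qquad\sum_{z_{ab}\ge z_*}U_{ab}\le2\gamma\nu,$$
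except with probability $\exp(-c'n^{1+\eta})$, where $c'>0$ depends only on $\kappa$ and $\eta$. This allows a union bound over all $M$ and $s$. By Lemma 2.3(a), for all $M$ and $s$ at once, the remaining terms satisfy
$$\sum_{z_{ab}<z_*}U_{ab}\le2C\xi^\theta n^2z_*^\eta\log^2n\le2C\xi n^{2-\eta^2}\log^2n\le\gamma\nu.$$

Finally, let $\pi\ge1/(\kappa n^2)$ be the smallest probability of an available move. Then
$$\mathsf E\,e^{F(M')-F(M)}-1\le\pi\Big(3\kappa\gamma\nu-\frac\nu2\Big)=-\frac{\pi\nu}4\le-\frac1n.\qquad∎$$

### Proofs of Section 3.2 and Theorem 3.1

By Lemma 2.3(a), each couple contributes at most $4\log n$ to $W_\lambda$.

**Proof of Corollary 3.4.** The bound is trivial if $\Phi_\lambda(M_0)\ge h$. Otherwise, note that $\Phi_\lambda(M_1)\le W_\lambda(M_1)\le W_\lambda(M_0)+n$. By Proposition 3.3, from time $1$ the process $e^{\Phi_\lambda(M_t)}$ is a supermartingale until $M_t\in\mathcal L_\lambda$ or $\Phi_\lambda(M_t)\ge h$. Optional stopping gives the result. ∎

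**Proof of Lemma 3.5.** (a) By (3.2), the sum of $1-q_e(\lambda)$ over the couples that are not $\lambda$-deep is at most $n^{1-\eta}$. Since $\log(1/q)\le(1-q)(1+\log(1/q))$, they contribute at most $5n^{1-\eta}\log n$.

(b) A $\lambda_0$-deep couple has $z_e<n^{-1-2\eta}$, so there are at most $n^{1-\eta}$ of them. With (a), this gives $W_0(M)\le n<H_0$, and $M$ is unstable by Lemma 3.2.

An agent of cost at most $n^{-2/5}$ belongs to a couple with $z_e\le n^{-2/5}$. If also $z_e\ge n^{-1-2\eta}$, this couple adds at least $z_e^{\eta-1/2}\wedge(\sqrt{z_e}/\lambda_0)\ge n^{4\eta}$ to the sum in (3.2). Hence at most $2n^{1-\eta}$ couples have $z_e\le n^{-2/5}$.

(c) All but $n^{1-\eta}$ couples have $1+\lambda_0z_e^{-\theta}\le\sqrt n$. ∎

**Proof of Lemma 3.6.** (a) By (B.3), the mean of $W_0(M^\circ)$ is at most $n\lambda_0\eta^{-2}$, so w.h.p. $W_0(M^\circ)\le n$. With Lemma 3.5(c), every $24\eta$-admissible matching has $W_0\le(1/2-12\eta)n\log n+n$. By Corollary 3.4, the level $H_0$ is reached by time $\tau_0$ with probability at most $e^{2n}n^{-2\eta n}$.

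By Proposition 3.3 and $\Phi_0\ge-n$, the probability that $M_1,\dots,M_{n^3}$ all lie outside $\mathcal L_0$ and below the level $H_0$ is at most $(1-1/n)^{n^3-1}e^{H_0+n}\le e^{-n^2/2}$. If neither event occurs, the required visit takes place.

(b) By Lemma 2.3(d), from any unstable matching at most $49\eta n$ moves lead to one with $u\ge24\eta n$. These moves are made with probability at least $n^{-99\eta n}$. By (a), each block of $2n^3$ steps therefore contains $\tau_0$ with conditional probability at least $n^{-99\eta n}/2$. ∎

**Proof of Proposition 3.7.** Let $\mu$ be the matching of Theorem 2.1(b). Call a pair *tempting* if one of its members strictly prefers the other to its $\mu$-partner. There are at most $3n^{3/2}$ tempting pairs. By Lemma 2.3(b), at most $12n^{9/10}$ agents have cost above $n^{-2/5}$ in $\mu$.

Suppose that the current matching is in $\mathcal L_0$. Let $S$ be the set of couples of $\mu$ whose members are both strictly worse off than in $\mu$. By Lemma 3.5(b), $|S|\ge(1-\eta)n$. Until a tempting pair moves, no member of these couples becomes better off than in $\mu$. During this time, each couple of $S$ blocks until it forms, and then stays together.

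A *trial* lasts until all of $S$ has formed, which is a success, or a tempting pair moves. Its expected length is at most $\kappa n^3$. When $j$ couples of $S$ are missing, one of them forms before any tempting move with probability at least $j/(j+3\kappa n^{3/2})$. The trial therefore succeeds with probability at least
$$\prod_{j=1}^n\frac j{4\kappa n^{3/2}}\ge(4e\kappa\sqrt n)^{-n}.$$
After a success, by Lemma 2.2, stability is reached within $3\eta n$ steps with probability at least $(\kappa n^2)^{-3\eta n}$.

Divide time into rounds. In each round, wait until $\tau_0$; if the process has not stopped, run a trial and wait $n$ more steps. Given the past, a round has expected length at most $2n^{100\eta n}$ and reaches stability with probability at least $n^{-(1/2+7\eta)n}$. The claim follows. ∎

**Proof of Theorem 3.1.** Take $\eta\le\varepsilon/108$. The upper bound is Proposition 3.7. By Lemma 3.2, Corollary 3.4, and Lemma 3.5(b), a visit to $\mathcal L_0$ is the last one with conditional probability at most $e^{2n-H_0}$. With Lemma 3.6(a), this gives
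$$\mathsf P(\tau\le t)\le n^{-\eta n}+te^{2n}n^{-(1/2-10\eta)n}.$$
Now take $t=n^{(1/2-\varepsilon)n}$. ∎

### Proofs of Section 4

**Proof of Lemma 4.3.** Consider an internally stable matching with $u=1$ in which at least $n/2$ couples have $y_e\ge n^{-1/2-2\beta}$, and let $a$ be its single of side A. The conditional probability that $a$ blocks with no matched $b$ having $x_{ab}\le n^{-1/2+3\beta}$ is at most $e^{-n^\beta/2}$. By (5.1), w.h.p. such a $b$ exists for every such matching.

Now let $M\notin\mathcal T$ be stable. By Lemma 2.3(a) and (c), all but $o(n)$ of its couples have $n^{-1-2\eta}\le z_e\le n^{-1+2\eta}$. At least $n/2+1$ of these are not lopsided, so they have $x_e<n^{-1/2+\beta}$ and $y_e\ge n^{-1/2-2\beta}$.

Dissolve the couple of any agent $a$ and apply the first paragraph. Since $(a,b)$ does not block $M$, the cost of $a$ in $M$ is at most $n^{-1/2+3\beta}$. Lemma 2.3(b) concludes the proof. ∎

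**Proof of Lemma 4.4.** Let $I(M)$ be the number of lopsided couples, $m=\lfloor\sqrt n\rfloor$, and $\bar u=u\wedge m$. Call a move $(a,b)$ *disruptive* in either of two cases:

1. $a$ is in a lopsided couple and $b$ is single;
2. $u<m$ and both agents are matched.

We claim that w.h.p. every matching with $I\ge n/10$ has at least $\bar u^2n^{\beta/2}$ disruptive moves.

Suppose first that $u\ge n^{(1-\beta)/2}$, and reveal the costs of the couples. The number of moves of the first kind is a sum of independent indicators with mean at least $un^{1/2+\beta}/10\ge n^{1+\beta/2}/10$. By (B.1) and a union bound, w.h.p. it is at least $un^{1/2+\beta}/20\ge\bar u^2n^{\beta/2}$ for all such matchings.

Suppose next that $1\le u<n^{(1-\beta)/2}$, and let $k=\lceil u^2n^{\beta/2}\rceil$. Then $u\le k\le2u\sqrt n$ and $k\le n/20$. If there are fewer than $k$ disruptive moves, dissolve the couple of the A-agent of each one. The result is internally stable, has at most $2k$ singles per side, and has at least $n/20$ lopsided couples. Moreover, some $u$ of its singles on side B block with no member of a lopsided couple. By (5.1), the expected number of such configurations is at most
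$$n^{10k+u}\exp\big(-un^{1/2+\beta}/20\big)\le e^{-u\sqrt n}.$$
Summing over $u$ proves the claim.

Let $\Xi=I-2\bar u$. A move increases $\Xi$ by at most $3$. Call a move *exceptional* if it lowers $\bar u$, or if it creates a lopsided couple without raising $\bar u$. Other moves do not increase $\Xi$, and they lower it if they are disruptive.

By (B.1) and (B.2), w.h.p. each agent belongs to at most $n^{\beta/8}$ lopsided pairs. At most $\bar u^2$ moves lower $\bar u$. The remaining exceptional moves number at most $2un^{\beta/8}$ if $u<m$, since they involve a single, and at most $n^{1+\beta/8}$ if $u\ge m$. So there are at most $3\bar u^2n^{\beta/8}$ exceptional moves.

Put $\rho=n^{\beta/10}$, and let $\pi$ be the smallest probability of an available move. At an unstable matching with $I\ge n/10$,
$$\mathsf E\,\rho^{\Xi(M')-\Xi(M)}-1\le\pi\bar u^2\Big(3\kappa\rho^3n^{\beta/8}-\tfrac14n^{\beta/2}\Big)\le0.$$
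If instead $I<n/10$, the next value of $\rho^\Xi$ is at most $\rho^{n/10+1}$. Optional stopping gives
$$\mathsf E\,\rho^{\Xi(M_{\tau'})}\le(1+\mathsf E\tau')\rho^{n/10+1}.$$
Since $\Xi\ge n/5$ on $\mathcal T$, Markov's inequality gives the result. ∎

**Proof of Proposition 4.5.** We first bound the time that the excursion spends at each level of $\Phi_0$. By (3.3) and Lemma 3.5(c),
$$-n\le\Phi_0\le H_0+10\eta n\log n+n.$$
By Corollary 3.4 and Lemma 3.5(b), any level $h$ is therefore reached before $\tau_0$ with probability at most $e^{3n-h}n^{10\eta n}$. Once it is reached, the expected remaining time is at most $n^{100\eta n}$, by Lemma 3.6(b). Summing over integer levels gives
$$\mathsf E\sum_{t<\tau_0}e^{\Phi_0(M_t)}\le n^{111\eta n}.\tag{5.6}$$

Let $\lambda_1=n^{-1/2+\delta}$, and abbreviate the subscript $\lambda_1$ to $1$. Then $\mathcal L_0\subseteq\mathcal L_1$ and $H_1=(1/2+\delta-5\eta)n\log n$. Below, *deep* means $\lambda_1$-deep. Let $G$ be the event that some $M_t$ with $t<\tau_0$ has more than $(1-\delta)n$ deep couples.

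*Paths in $G$.* A deep couple has $z_e\le n^{-1+2\delta+8\eta}$, so $\lambda_0z_e^{-\theta}\ge n^{1/2-2\delta-14\eta}$. By (3.3), a matching with more than $(1-\delta)n$ deep couples has $\Phi_0\ge(1/2-3\delta)n\log n$. Corollary 3.4 gives
$$\mathsf P(G)\le e^{2n}n^{-(1/2-3\delta)n}.$$
Deep couples are not lopsided, since $\delta+4\eta<\beta$. We may therefore apply Lemmas 4.4 and 3.6(b) at the first time that witnesses $G$. As $\beta/100=10\delta$,
$$\mathsf P(G,\ M_{\tau_0}\in\mathcal T)\le\mathsf P(G)\,(1+n^{100\eta n})\,n^{1-10\delta n}\le n^{-(1/2+6\delta)n}.\tag{5.7}$$

*Paths outside $G$.* Let $M\in\mathcal L_1$ have at most $(1-\delta)n$ deep couples. Lemma 3.5(a) and (3.3), applied to the set of deep couples, give
$$W_1(M)\le n+\sum_{e\text{ deep}}\log(1+\lambda_1z_e^{-\theta})\le2n+\Phi_0(M)+(1-\delta)n\log\frac{\lambda_1}{\lambda_0}.$$
Here $\lambda_1/\lambda_0=n^{\delta+5\eta}$. By Lemma 3.2 and Corollary 3.4, the process started at $M$ reaches stability with no intermediate visit to $\mathcal L_1$ with probability at most
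$$e^{W_1(M)+n-H_1}\le e^{3n+\Phi_0(M)}\,n^{-(1/2+\delta^2-10\eta)n}.$$

Suppose that $M_{\tau_0}\in\mathcal T$ and $G$ fails. There is a last time $t<\tau_0$ with $M_t\in\mathcal L_1$, because $M_0\in\mathcal L_1$ and $M_0$ is unstable. The event just bounded occurs from that time on. Summing over $t$ and using (5.6),
$$\mathsf P(G^c,\ M_{\tau_0}\in\mathcal T)\le n^{-(1/2+\delta^2-122\eta)n}.\tag{5.8}$$
Since $\delta^2=1000\eta$, the result follows from (5.7) and (5.8). ∎

**Proof of Theorem 4.1.** We may assume that $\varepsilon<1/10$. Take $\beta=\varepsilon/4$ and the parameters in (4.1). By Lemma 3.6(a), the process visits $\mathcal L_0$ except with probability $n^{-\eta n}$. If it does so and $M_\tau\in\mathcal T$, then the excursion that begins at one of these visits ends in $\mathcal T$. The expected number of visits is at most $\mathsf E\tau$. Propositions 3.7 and 4.5 give
$$\mathsf P(M_\tau\in\mathcal T)\le n^{-\eta n}+n^{(1/2+108\eta)n}\,n^{-(1/2+800\eta)n}\le2n^{-\eta n}.$$
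Outside this event, Lemma 4.3 bounds all ranks on side A by $n^{1/2+\varepsilon}$. Exchanging the two sides gives the same bound for side B. The theorem follows with $c=\eta/2$. ∎

## 6. Conclusions and open problems

In a large random market, random paths to stability end where the two sides have ranks with the same exponent. The rule that chooses blocking pairs need not be fair: balanced matchings are selected because they are found first. Our statements are asymptotic, and the constants in the proofs are far too large to describe small markets. Several questions remain.

1. Is the total rank of $M_\tau$ asymptotic to the minimum $2n^{3/2}$?
2. Is the selection the same when agents always choose their *best* blocking partner? Such dynamics are not $\kappa$-random.
3. What is selected if, as in Mimun, Quattropani, and Scarsini (2024), the two costs of each pair coincide with probability $p$?

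## Appendix A. List of symbols

| Symbol | Meaning |
|---|---|
| $x,y,z,\ell$ | the two costs of a pair or slot, their product, and its square root |
| $u(M)$ | number of singles per side |
| $\Phi_\lambda,\ H_\lambda$ | potential and critical level, defined in (3.1) |
| $\mathcal L_\lambda$ | bulk, defined in (3.2) |
| $\tau$ | first time at a stable matching |
| $\tau_\lambda$ | first positive time in $\mathcal L_\lambda$, or $\tau$ if earlier |
| $\lambda_0,\ \lambda_1$ | $n^{-1/2-5\eta}$ and $n^{-1/2+\delta}$ |
| $\mathcal T$ | stable matchings with at least $n/5$ lopsided couples |

## Appendix B. Standard estimates

Let $\Sigma$ be a sum of independent variables with values in $[0,K]$. Let $m$ be its mean, and let $m'\ge m$. The Chernoff bounds state that
$$\Pr(\Sigma\le m/2)\le e^{-m/(8K)},\qquad\Pr(\Sigma\ge2m')\le e^{-m'/(3K)}.\tag{B.1}$$

If $x,y$ are independent and uniform on $(0,1)$, then $z=xy$ has density $\log(1/z)$. For $p,p'\in(0,1]$, integration gives
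$$\Pr(z\le p)=p\Big(1+\log\frac1p\Big),\qquad\mathbb E\big[z^{-\theta};\,z\le p\big]=p^\eta\Big(\frac1\eta\log\frac1p+\frac1{\eta^2}\Big),\tag{B.2}$$
$$\mathbb E\big[z^{-\theta};\,x<p,\ y<p'\big]=\eta^{-2}(pp')^\eta.\tag{B.3}$$

## References

Ackermann, H., Goldberg, P. W., Mirrokni, V. S., Röglin, H., and Vöcking, B. (2011). Uncoordinated two-sided matching markets. *SIAM J. Comput.*, 40:92–106.

Biró, P. and Norman, G. (2013). Analysis of stochastic matching markets. *Internat. J. Game Theory*, 42:1021–1040.

Boudreau, J. W. (2011). A note on the efficiency and fairness of decentralized matching. *Oper. Res. Lett.*, 39:231–233.

Diamantoudi, E., Miyagawa, E., and Xue, L. (2004). Random paths to stability in the roommate problem. *Games Econom. Behav.*, 48:18–28.

Echenique, F., Robinson-Cortés, A., and Yariv, L. (2023). An experimental study of decentralized matching. Working paper.

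Gale, D. and Shapley, L. S. (1962). College admissions and the stability of marriage. *Amer. Math. Monthly*, 69:9–15.

Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. in Appl. Probab.*, 14:502–525.

Knuth, D. E. (1976). *Mariages stables et leurs relations avec d'autres problèmes combinatoires*. Les Presses de l'Université de Montréal.

Mimun, H. A., Quattropani, M., and Scarsini, M. (2024). Best-response dynamics in two-person random games with correlated payoffs. *Games Econom. Behav.*, 145. arXiv:2209.12967.

Pittel, B. (1989). The average number of stable matchings. *SIAM J. Discrete Math.*, 2:530–549.

Pittel, B. (1992). On likely solutions of a stable marriage problem. *Ann. Appl. Probab.*, 2:358–401.

Roth, A. E. and Vande Vate, J. H. (1990). Random paths to stability in two-sided matching. *Econometrica*, 58:1475–1480.

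Rudov, K. (2024). Fragile stable matchings. arXiv:2403.12183.
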